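# Classification of Legendrian Fano Manifolds of Large Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^{2n+1}$ be a smooth non-linear Legendrian variety with $K_X=\mathcal O(-\iota)$ and $n\ge 14$. We prove that $\iota\le 2n/3$, and we classify those $X$ for which $3\iota\ge 2n-2$ or $5\iota\ge 3n+9$. They are symplectic reductions of the spinor variety $\mathbb S_6$ or of the Freudenthal variety. The classification extends to $\iota\ge n/2+2$ whenever the chains of two lines starting at a general point sweep out a divisor. In all these cases $n\le 27$.

## 1. Introduction

All varieties are defined over $\mathbb C$. Let $(V,\omega)$ be a symplectic vector space of dimension $2n+2$. A subvariety $X\subset\mathbb P(V)$ is *Legendrian* if its affine cone is Lagrangian. The basic examples are the subadjoint varieties, which are homogeneous.

Several characterizations of the subadjoint varieties are known. Landsberg and Manivel [LM07] treat Legendrian embeddings of homogeneous spaces of Picard number one. Buczyński [Bu06] treats smooth Legendrian varieties whose ideal is generated by quadrics, and Ye [Ye] those whose dual is a quartic. On the other hand, Buczyński [Bu08] constructed many inhomogeneous examples, including Fano manifolds of Picard number one. We study the following problem, in which nothing is assumed about symmetries or equations.

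**Problem 1.** Determine how large the index of a Legendrian Fano manifold can be, and classify those of large index.

### 1.1. Preliminaries

Let $Y\subset\mathbb P(\mathbb V)$ be a smooth Legendrian variety, and let $L\subset\mathbb V$ be a coisotropic subspace of codimension $j\ge0$. Suppose that $\mathbb P(L)$ is transverse to $Y$ and that $L\to L/L^\perp$ embeds $Y\cap\mathbb P(L)$. The image is Legendrian, and we call it a *$j$-fold reduction* of $Y$. By [Bu08], a general $L$ gives a reduction. Each step lowers both the dimension and the index by one.

The two subadjoint varieties relevant here are $\mathbb S_6\subset\mathbb P^{31}$, of dimension $15$ and index $10$, and the Freudenthal variety $\mathbb F\subset\mathbb P^{55}$ of type $E_7$, of dimension $27$ and index $18$.

For a general $x\in X$, take a general line of $X$ through $x$, a general point on it, and a second line through that point. We write $\mathrm{Loc}_2(x)$ for the closure of the union of these second lines. It always lies in the hyperplane $x^\perp$.

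### 1.2. Main results and outline

In both theorems, $X\subset\mathbb P^{2n+1}$ is a smooth irreducible non-linear Legendrian variety with $K_X=\mathcal O_X(-\iota)$.

**Theorem 1.1.** *Assume that $n\ge14$, and that $3\iota\ge 2n-2$ or $5\iota\ge 3n+9$. Then $X$ is a $j$-fold reduction of $\mathbb S_6$ with $j\le1$, or of $\mathbb F$ with $j\le2$.*

**Theorem 1.2.** *Assume that $2\iota\ge n+4$ and that $\mathrm{Loc}_2(x)$ is a divisor. Then $X$ is a $j$-fold reduction of $\mathbb S_6$ with $j\le1$, or of $\mathbb F$ with $j\le5$. All these cases occur.*

We do not know whether the hypothesis on $\mathrm{Loc}_2(x)$ follows from $2\iota\ge n+4$ alone. Thus outside the range of Theorem 1.1 our answer to Problem 1 is conditional. The varieties obtained have coindex $6$ or $10$, so they lie beyond the general classification of Fano manifolds of small coindex.

In Section 2 we show that the variety $\mathcal C$ of lines through a general point is a nondegenerate critical manifold of a cubic form. The input is the duality between the normal bundle and the affine tangent bundle of a Legendrian variety, which also underlies Merkulov's deformation theory [Me].

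In Section 3 we identify $\mathcal C$ with a linear section of a Severi variety. We pass to the lines on $\mathcal C$, following Russo's inductive method [Ru09]. The dimension is then fixed by computing a second Chern character in two ways.

In Section 4 we construct the sections of $\mathcal O_X(1)$ that are lost under reduction. The theorems are proved in Section 5, and their invariants are listed in Section 6.

### 1.3. Conventions

We denote the hyperplane class by $h$ and affine cones by a hat. For a variety $M$ of dimension $p$, $\hat T_vM$ is the affine tangent space, and $S^kM$ is the closure of the union of the spans of $k+1$ points. The secant defects are
$$\delta_k=\dim S^{k-1}M+p+1-\dim S^kM,\qquad \delta=\delta_1 .$$

## 2. Lines on Legendrian varieties

We use the following known results.

**Theorem 2.1.** *Let $M\subsetneq\mathbb P^N$ be smooth, irreducible and nondegenerate, of dimension $p$.*

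1. ([Hw, §§1–2]) *Suppose that $\mathrm{Pic}\,M=\mathbb Zh$ and $-K_M=ih$ with $2i\ge p+3$. Then the scheme of lines through a general point $v$ is a smooth irreducible nondegenerate subvariety of $\mathbb P(T_vM)$ of dimension $i-2$.*
2. (Zak [Za]; see also [Ru16]) *If $S^1M\ne\mathbb P^N$, then $\delta\le p/2$. If $S^{k-1}M\neq\mathbb P^N$, then $k\delta\le\delta_k\le p$.*
3. (Fulton–Hansen, Barth–Larsen; see [Ru16]) *If $\delta>0$, then $S^1M$ is the tangent variety of $M$. If $\delta\ge3$, then $\mathrm{Pic}\,M=\mathbb Zh$.*

From now on, $X\subset\mathbb P(V)$ is as in §1.2, with $2\iota\ge n+4$. By [Wi], $X$ has Picard number one. Since the index of a Fano manifold is at most $n+1$, we get $\mathrm{Pic}\,X=\mathbb Zh$. Moreover $X$ is nondegenerate: if $X\subset y^\perp$, then $y$ lies on every tangent space, and $X$ is linear. Put
$$p=\iota-2,\quad m=n-1-p,\quad r=m-2,\quad e=2\iota-n-1\ge3,\quad j=2n-3\iota .$$
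Then $p=r+e$, $n=2r+e+3$ and $j=r-e=p-2e$.

Fix a general point $x\in X$, and put $W=\hat T_xX/x$. Since $\hat X$ is Lagrangian, $X$ is given near $x$, in symplectic coordinates, by
$$[1:u:\pi:w],\qquad \pi=\nabla f(u),\qquad w=\langle u,\nabla f\rangle-2f,\qquad u\in W .$$
Here $f=P+O(u^4)$ for a cubic form $P$ (cf. [LM07]). Thus
$$\pi=\nabla P+O(u^3),\qquad w=P+O(u^4),\tag{2.1}$$
and $w=0$ is the hyperplane $x^\perp$. We also write $P$ for the associated trilinear form. Up to a scalar, it is the second fundamental form of $X$.

Let $\mathcal C\subset\mathbb P(W)$ be the variety of lines through $x$. By Theorem 2.1(1), it is smooth, irreducible and nondegenerate, of dimension $p$ and codimension $m\ge1$.

**Lemma 2.2.** *For every $v\in\mathcal C$, the kernel of $P(v,\cdot,\cdot)$ is $\hat T_v\mathcal C$.*

*Proof.* The line $\ell$ corresponding to $v$ is free, so $N_{\ell/X}=\mathcal O(1)^p\oplus\mathcal O^m$. Hence
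$$\hat TX|_\ell=(K\otimes\mathcal O)\oplus\mathcal O(-1)^m ,$$
where $K\subset V$ has dimension $p+2$ and $K/x=\hat T_v\mathcal C$. Since $\hat TX$ is Lagrangian, we obtain an exact sequence
$$0\to\mathcal O(-1)^m\to(K^\perp/K)\otimes\mathcal O\to\mathcal O(1)^m\to0 .$$
Taking global sections shows that it is a sum of Euler sequences. So $K^\perp/K=\hat\ell\otimes U$ with $\dim U=m$, and $\hat T_yX/K=y\otimes U$ for every $y\in\ell$.

All the subspaces $y\otimes U$ are isotropic. Therefore
$$\omega=\epsilon\otimes b\quad\text{on }\hat\ell\otimes U,\tag{2.2}$$
with $\epsilon$ an area form on $\hat\ell$ and $b$ a nondegenerate symmetric form on $U$. At each point of $\ell$, the second fundamental form in the direction of $\ell$ is thus a nonzero multiple of $b$. ∎

**Corollary 2.3.**

1. *$\mathcal C$ is a connected component of the scheme $\{\nabla P=0\}$, and $S^1\mathcal C\subset\{P=0\}$.*
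2. *Let $c\ge1$ be the codimension of $S^1\mathcal C$. Then $\delta(\mathcal C)=e+c-1$ and $j\ge0$.*
3. *$\mathrm{Pic}\,\mathcal C=\mathbb Zh$ and $-K_{\mathcal C}=\frac{p+e}{2}h$. In particular $m=2a$ is even, and $r\ge4$.*
4. *For $0\ne u\in W$, the form $P(u,\cdot,\cdot)$ has rank at least $3$.*

*Proof.* By Lemma 2.2, the partial derivatives of $P$ vanish on $\mathcal C$ and generate its conormal bundle. This gives (1). Item (2) follows from a dimension count and Theorem 2.1(2).

The lemma also gives $N_{\mathcal C}\simeq N_{\mathcal C}^*(3)$, so $-K_{\mathcal C}=(n-3m/2)h$. Together with Theorem 2.1(3) and $r\ge e\ge3$, this proves (3).

The quadric $P(u,\cdot,\cdot)$ contains the nondegenerate variety $\mathcal C$. If its rank is at most $2$, it is therefore zero. Then $u$ lies on every tangent space of $\mathcal C$, so $\mathcal C$ is linear, which is absurd. ∎

The next lemma is a case of a result of Hwang and Kebekus [HK].

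**Lemma 2.4.** *$\mathrm{Loc}_2(x)$ has codimension $c$ in $X$, and it lies in $D:=X\cap x^\perp$.*

*Proof.* Take a general chain $\ell\cup\ell'$ from $x$ to $y$, with node $x'$. Both $x$ and $y$ lie in $\hat T_{x'}X$, so $\omega(x,y)=0$.

Let $v,v'\in\mathcal C_{x'}$ be the directions of the two lines. Deformations of the chain fixing $x$ are unobstructed, and their tangent space is $H^0(\ell\cup\ell',T_X(-x))$. The values of these sections at $x'$ fill $\hat T_v\mathcal C_{x'}$. Their values at $y$ contain the positive part of $T_X|_{\ell'}$. Modulo that part, they fill the image of $\hat T_v\mathcal C_{x'}$ in the trivial quotient of $T_X|_{\ell'}$. Hence
$$\dim\mathrm{Loc}_2(x)=\dim(\hat T_v\mathcal C_{x'}+\hat T_{v'}\mathcal C_{x'})=n-c$$
by Terracini's lemma. ∎

## 3. Classification of the variety of lines

Fix a general $v\in\mathcal C$, and write $W=\mathbb Cv\oplus T\oplus N$ with $\hat T_v\mathcal C=\mathbb Cv\oplus T$. Let $(x_0,t,z)$ be the corresponding coordinates. Differentiating Lemma 2.2 along $\mathcal C$ gives $P|_T=0$. Hence
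$$P=x_0\,q(z)-2\langle z,\varphi(t)\rangle+(\text{terms in }t,z\text{ of degree}\ge2\text{ in }z),$$
where $q(z)=\langle z,z\rangle$ is nondegenerate and $\varphi:T\to N$ is quadratic. On $\mathcal C$, in the chart $x_0=1$, we get
$$q(z)=0,\qquad z=\varphi(t)+O(t^3).\tag{3.1}$$
In particular $q\circ\varphi=0$. Let $Q\subset\mathbb P(N)$ be the quadric $q=0$, of dimension $r$.

**Lemma 3.1.** *The scheme $B=\{\varphi=0\}\subset\mathbb P(T)$ is smooth, irreducible and nondegenerate, of codimension $a$ and dimension $d=a+e-3$. The $2a$ components of $\varphi$ are linearly independent. If $c=1$, then both $\varphi:\mathbb P(T)\dashrightarrow Q$ and $z:\mathcal C\dashrightarrow Q$ are dominant.*

*Proof.* By Corollary 2.3(1), $B$ is the scheme of lines on $\mathcal C$ through $v$. So Theorem 2.1(1) applies to it.

By (3.1), $\varphi(T)$ lies in the closure of $z(\hat{\mathcal C})$. The tangent and secant varieties of $\mathcal C$ have dimensions $p+\dim\varphi(T)$ and $p+\dim z(\hat{\mathcal C})$. These varieties coincide, so the two cones have the same closure. This closure spans $N$ and has codimension $c$ in it. ∎

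**Proposition 3.2.** *If $3\iota\ge2n-2$ or $5\iota\ge3n+9$, then $j\le2$ and $c=1$.*

*Proof.* The first inequality says that $j\le2$. The second says that $d\ge2a$. In that case, by [IR13], the manifold $B$, which is cut out by quadrics, is a complete intersection, or $\mathrm{Gr}(2,5)\subset\mathbb P^9$, or the spinor tenfold $\mathbb S_5\subset\mathbb P^{15}$. Only the last lies on $2a$ independent quadrics. So $a=5$, $e=8$ and $j=0$.

Thus $j\le2$, and $\delta=\delta(\mathcal C)$ satisfies $p-2\delta=j-2c+2\le2$. Since $\delta\ge3$, we have $3\delta>p$. Theorem 2.1(2) then gives $S^2\mathcal C=\mathbb P(W)$ and
$$c=p+1-\delta_2\le p+1-2\delta\le5-2c .$$
Hence $c=1$. ∎

For the rest of this section and in Section 4, we assume that $c=1$. The secant variety of a nondegenerate variety lies on no quadric. So $Z:=S^1\mathcal C$ equals $\{P=0\}$, and $P$ is irreducible.

**Lemma 3.3.** *For a general $[z_0]\in Q$, there is a linear space $\Lambda=\mathbb P^{e+1}$ through $v$ with the following properties.*

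1. *$\Lambda$ is a general Gauss fiber of $Z$, and $\Sigma=\Lambda\cap\mathcal C$ is a quadric hypersurface in $\Lambda$.*
2. *$z|_\Lambda=l\,z_0$ for a linear form $l$, and the fiber of $z$ over $[z_0]$ is the irreducible variety $\Sigma\setminus\{l=0\}$.*
3. *The fiber of $\varphi$ over $[z_0]$ is dense in $\Lambda\cap\mathbb P(T)=\mathbb P^{e-1}$.*

*In particular, the dual variety $Z^\vee$ has dimension $2r$. It contains $\langle z,\cdot\rangle$ for every $[z]\in Q$.*

*Proof.* For $v'\in\hat{\mathcal C}$ and $t\in T$, the covectors $\nabla P(v+v')$ and $\nabla P(t)$ are nonzero multiples of $\langle z(v'),\cdot\rangle$ and $\langle\varphi(t),\cdot\rangle$. So $\xi=\langle z_0,\cdot\rangle$ is a general point of $Z^\vee$. By biduality its contact locus $\Lambda$ is linear. It contains $v$ and both fibers in the statement.

On $\Lambda$ we have $\nabla P=q_\xi\,\xi$ for a quadratic form $q_\xi$. Differentiating in the direction $v$ gives $z|_\Lambda=l\,z_0$, where $l\neq0$ defines the tangent hyperplane of $\{q_\xi=0\}$ at $v$. This quadric is connected, so it lies in $\mathcal C$ by Corollary 2.3(1). The complement of $\{l=0\}$ in it is an affine space and equals the fiber of $z$, which has dimension $p-r=e$. The remaining assertions follow. ∎

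**Proposition 3.4.** *Either $r=4$, or $r=8$ and $B$ is a transverse linear section of $\mathbb S_5$.*

*Proof.* Let $\tilde{\mathbb P}$ be the blow-up of $\mathbb P(T)$ along $B$, with hyperplane class $H$ and exceptional divisor $E$. The class $y=2H-E$ defines a morphism $\tilde{\mathbb P}\to Q$. Its general fiber is $\mathbb P^{e-1}$ and meets $E$ in a smooth quadric of dimension $e-2\ge1$. Hence $S^1B=\mathbb P(T)$. Since $\varphi$ contracts secant lines of $B$, two general points of $B$ lie on such a quadric. Thus $B$ is conic-connected.

*Step 1: if $\mathrm{Pic}\,B\ne\mathbb Zh$, then $r=4$.* Since $q\circ\varphi=0$, the differential of $\varphi$ embeds $\mathcal U=N_B(-2)$ in $N\otimes\mathcal O_B$ as a maximal isotropic subbundle. The quotient is $\mathcal U^*$, so $\mathrm{ch}_2(\mathcal U)=0$. This reads
$$2\,\mathrm{ch}_2(T_B)=4c_1(B)h-(2d+e)h^2 .\tag{3.2}$$

By the classification of conic-connected manifolds [IR10, Theorem 2.2], the pair $(B,h)$ is one of those below. For each plane $\Pi$ that we use, $2\,\mathrm{ch}_2(T_B)\cdot\Pi$ equals the anticanonical degree $\beta$ of a line in $\Pi$. So (3.2) gives $3\beta=2d+e$. Recall that $d\ge3$.

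- *A Segre variety $\mathbb P^s\times\mathbb P^k$ with $s\le k$.* Planes in the second factor have $\beta=k+1$. If $s\ge2$, planes in the first factor force $s=k$ and $e=3-k$, which is absurd. So $s=1$ and $e=d$.
- *A hyperplane section of $\mathbb P^s\times\mathbb P^k$ with $2\le s\le k$.* If $s<k$, there are planes with $\beta=s$ and with $\beta=k$, which is absurd. If $s=k\ge3$, then $e=2-k$, again absurd. So $d=3$.
- *The blow-up of $\mathbb P^d$ along a possibly empty linear space, embedded by the quadrics through it.* If the center misses a plane, then (3.2) on that plane gives $d=7-4e$, which is absurd. Otherwise $B$ is a $\mathbb P^{d-1}$-bundle over $\mathbb P^1$, and a plane in a fiber gives $e=d$.

In every case $a=d-e+3\le3$, so $r=4$.

*Step 2: if $\mathrm{Pic}\,B=\mathbb Zh$, then $r=8$.* Write $c_1(N_B)=\nu h$. Let $\Theta\subset\tilde{\mathbb P}$ be the preimage of a general line in $Q$. By Kleiman's theorem, $\Theta$ and $\Theta\cap E$ are smooth. The class $H$ is relatively ample and has degree one on the fibers. So $\Theta$ is the bundle of lines in a vector bundle on $\mathbb P^1$ of rank $e$ and some degree $-\kappa$, with $H=\mathcal O(1)$.

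The normal bundle of $\Theta$ is pulled back from the line, where it has degree $r-2$. Therefore, on $\Theta$,
$$c_1(\tilde{\mathbb P})=eH+(r-\kappa)y,\qquad \mathrm{ch}_2(\tilde{\mathbb P})=\tfrac e2H^2-\kappa Hy .$$
On the other hand, the blow-up formulas (see [dJS]) are
$$c_1(\tilde{\mathbb P})=pH-(a-1)E,\qquad \mathrm{ch}_2(\tilde{\mathbb P})=\tfrac p2H^2+\tfrac{a+1}2E^2-\nu HE .$$
Substitute $E=2H-y$ and $a=r/2+1$, and use $y^2=0$. The first Chern class gives $\kappa=r/2$. Since $e\ge3$, the classes $H^2$ and $Hy$ are independent on $\Theta$. So the second Chern character gives
$$\nu=\tfrac{3r}4+2,\qquad \kappa=\tfrac r4+2 .$$
Hence $r=\nu=8$.

Now $B$ has dimension $e+2$ and index $e$. It is linearly normal by Kodaira vanishing, because $H-E=K_{\tilde{\mathbb P}}+(e-1)H+ay$. So $B$ is a Fano manifold of Picard number one, coindex $3$ and genus $7$. By [Mu], it is a transverse linear section of $\mathbb S_5$. ∎

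**Remark 3.5.** As $\Theta\cap E$ is smooth, it contains no fiber of $\Theta$. Hence $\varphi(\mathbb P(T)\setminus B)$ contains the general point of every prime divisor of $Q$.

Let $J$ be the simple cubic Jordan algebra of dimension $3r+3=n+j$. Let $\det$ be its norm and $u^\#=\nabla\det(u)\in J^*$ its adjoint. The Severi variety $S=\{u^\#=0\}\subset\mathbb P(J)$ is $\mathrm{Gr}(2,6)$ for $r=4$ and the Cayley plane for $r=8$. We refer to [LM01] for their standard properties.

**Theorem 3.6.** *There is a linear embedding $W\subset J$ such that $P=\det|_W$ and $\mathcal C$ is the transverse intersection $S\cap\mathbb P(W)$.*

*Proof.* Suppose that $r=4$. Then $\mathcal C$ has Picard number one, coindex $3$ and dimension at least $7$. It spans $\mathbb P^{p+6}$, so its genus is at least $8$. By [Mu], the genus is $8$ and $\mathcal C$ is a transverse linear section of $\mathrm{Gr}(2,6)$.

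Suppose that $r=8$. By Proposition 3.4 and Lemma 3.1, we may assume that $T$ lies in a half-spin representation $\Delta^+$ of $\mathrm{Spin}(N)$, and that $\varphi$ is the restriction of the equivariant quadratic map $\gamma:\Delta^+\to N$. We write a dot for Clifford multiplication. Recall that $\gamma(s)\cdot s=0$, and that $z\cdot s=0$ implies $\gamma(s)\in\mathbb Cz$ when $z\neq0$ is isotropic. In $J=\mathbb C\oplus\Delta^+\oplus N$, the Cayley plane is
$$S=\{(g,s,z):\ \gamma(s)=gz,\quad z\cdot s=0,\quad q(z)=0\}.$$

Consider the $\Delta^-$-valued quadratic form $R=z\cdot t$ on $\mathcal C$. In the notation of Lemma 3.3, $z_0\cdot t$ vanishes on the hyperplane $l=0$ of $\Lambda$. So $R|_\Sigma$ is a constant multiple of $l^2$. It follows that $R=G(z)/F(z)$ for homogeneous functions $G,F$ on the factorial cone $\hat Q$, without common factor and with $\deg G=\deg F+2$.

By (3.1), $z$ and $R$ vanish at $v$ to orders $2$ and at least $4$. Taking leading terms in $G(z)=F(z)R$, we see that $F(\varphi(t))=0$ implies $G(\varphi(t))=0$. By Remark 3.5, $F$ is constant, say $F=1$.

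Now $z\cdot G(z)=0$ on $\hat Q$. Clifford multiplication is a matrix factorization of $q$, so the associated complex over $\mathbb C[\hat Q]$ is exact. Hence $G(z)=z\cdot\mu(z)$ for a linear map $\mu:N\to\Delta^+$.

Put $s=t-\mu(z)$. Then $z\cdot s=0$ on $\mathcal C$, so $\gamma(s)=gz$ for a section $g$ of $\mathcal O(1)$ on $\mathcal C\setminus\{z=0\}$. The locus $z=0$ has codimension at least $2$, since $\mathrm{Pic}\,\mathcal C=\mathbb Zh$. So $g$ extends to $\mathcal C$, and $g(v)\ne0$ by (3.1).

We claim that $\mathcal C$ is linearly normal. Otherwise it is an isomorphic projection of a nondegenerate $\mathcal C^+\subset\mathbb P^n$. All secants through a general point of $Z$ have their endpoints on a single quadric $\Sigma$, which is linearly normal. Hence the finite projection $S^1\mathcal C^+\to Z$ is birational. Then $S^1\mathcal C^+$ has degree $3$ and codimension $2$, so it lies on a quadric. This is impossible.

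Thus $g$ is a linear form, and $(g,s,z)$ embeds $W$ in $J$ with $\mathcal C\subset S$.

In both cases $\det|_W$ vanishes on $Z$ and has nonzero Hessian at $v$. After rescaling, it equals $P$. At a point of $S$, the Hessian of $\det$ has rank $m$, and its kernel is the tangent space. So Lemma 2.2 shows that $\mathbb P(W)$ is transverse to $S$ along $\mathcal C$. As $S\cap\mathbb P(W)$ is connected, it equals $\mathcal C$. ∎

## 4. Sections of the hyperplane bundle

**Lemma 4.1.** *We have $h^0(X,\mathcal O(1))\le2n+2+j$. Every section vanishing to order at least $3$ at $x$ is a multiple of $w$.*

*Proof.* Let $\sigma$ be a section of order $k$ at $x$ and multiplicity $k'$ along a line $\ell\ni x$. It induces a nonzero section of $\mathrm{Sym}^{k'}N_{\ell/X}^*\otimes\mathcal O(1)$. The summands of this bundle have degree at most $1$, so $k\le k'+1$. Thus the leading form of $\sigma$ at $x$ has multiplicity at least $k-1$ along $\mathcal C$.

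For $k=2$, such forms are combinations of the components of $u^\#$, because $S$ is arithmetically Cohen–Macaulay. For $k=3$, they vanish on $Z$ and are multiples of $P$. For $k\ge4$, some derivative would be a nonzero quartic whose partials are all multiples of $P$. This is impossible, since $P$ is not a cube. Hence $h^0\le1+n+(n+j)+1$. ∎

**Lemma 4.2.** *The divisor $D$ is normal and equals $\mathrm{Loc}_2(x)$.*

*Proof.* Every hyperplane section of $X$ is integral, since $\mathrm{Pic}\,X=\mathbb Zh$. With Lemma 2.4, this gives $D=\mathrm{Loc}_2(x)$. It also shows that $X\cap\mathbb P(\hat T_yX)$ has dimension at most $n-2$ for every $y\in X$.

We have $\mathrm{Sing}\,D=\{y: x\in\hat T_yX\}$. Suppose that it has a component of dimension $n-2$. As $x$ varies, the pairs $(x,y)$ form a variety of dimension $2n-2$. By the preceding bound, this variety dominates the second factor. So we may take $y$ general in $X$.

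The Hessian of $\omega(x,\cdot)|_X$ at $y$ then has rank at most $2$. But it is a nonzero multiple of $P_y(u,\cdot,\cdot)$, where $u\ne0$ is the class of $x$ in $\hat T_yX/y$. This contradicts Corollary 2.3(4). A hypersurface that is smooth in codimension one is normal. ∎

The dual space $J^*$ has a norm $\det^*$, an adjoint $\#:J^*\to J$ and a Severi variety $S^*$. They satisfy
$$(u^\#)^\#=\det(u)\,u,\qquad(\xi^\#)^\#={\det}^*(\xi)\,\xi,\qquad{\det}^*(u^\#)=\det(u)^2 .$$

**Proposition 4.3.** *There is $\pi^+\in H^0(X,\mathcal O(1))\otimes J^*$ such that $(\pi^+)^\#=0$ on $D$ and $\pi^+=u^\#+O(u^3)$ at $x$. The components of $u^\#|_W$ are linearly independent.*

*Proof.* We first show that the restriction $J^*\to W^*$ induces a finite birational morphism $S^*\to Z^\vee$.

A hyperplane $\xi\in S^*$ is tangent to $S$ along a quadric of dimension $r$. This quadric meets $\mathbb P(W)$, since $j\le r$. By transversality, $\xi$ cannot vanish on $W$. So the projection is finite on $S^*$.

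The Gauss map of $Z$ factors through $u\mapsto u^\#\in S^*$, and $\dim Z^\vee=2r=\dim S^*$. Hence $Z$ dominates $S^*$, which also gives the last assertion of the proposition. On a general Gauss fiber $\Lambda$, every component of $u^\#$ is a multiple of the equation of $\Sigma$. So $u\mapsto[u^\#]$ descends to a rational inverse $Z^\vee\dashrightarrow S^*$.

Next we show that $\pi$ maps $D$ to $Z^\vee$. Let $y\in D$ be general, joined to $x$ by a chain $\ell\cup\ell'$ with node $x'$. Use the notation of Lemma 2.2 for $\ell$, and write $y\equiv x'\otimes z$ modulo $K$, with $z\in U$. By (3.1) at $x'$, we have $b(z,z)=0$. Up to a scalar, $\pi(y)$ is the restriction of $\omega(\cdot,y)$ to $\hat T_xX$. By (2.2), this is $b(z,\cdot)$ on $W/\hat T_v\mathcal C\simeq U$. So $\pi(y)\in\hat Z^\vee$ by Lemma 3.3.

The tangent cone of $D$ at $x$ is $\hat Z$, so (2.1) shows that $D$ dominates $Z^\vee$. Therefore $\pi|_D$ lifts to a rational section $\pi^+$ with values in $\hat S^*$. This section is integral over the components of $\pi$, hence regular by Lemma 4.2. It extends to $X$ because $H^1(X,\mathcal O_X)=0$.

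Along an arc in $D$ through $x$ with general tangent vector $u\in\hat Z$, we have $\pi^+=\tau^2u^\#+O(\tau^3)$. No nonzero form of degree at most $2$ vanishes on $Z$. This gives the expansion at $x$. ∎

## 5. Proof of Theorems 1.1–1.2 and corollaries

*Proof of Theorem 1.2.* By Lemma 2.4 we have $c=1$, so Sections 3 and 4 apply. Put $\mathbb V=\mathbb C\oplus J\oplus J^*\oplus\mathbb C$, and let $Y\subset\mathbb P(\mathbb V)$ be the closure of
$$\{[{\det}^*\xi:\xi^\#:\xi:1]\ :\ \xi\in J^*\}.$$
This is $\mathbb S_6$ for $r=4$ and $\mathbb F$ for $r=8$ [LM01]. It has dimension $n+j$ and index $2r+2=\iota+j$.

By Proposition 4.3, $(\pi^+)^\#=w\,u^+$ for some $u^+\in H^0(X,\mathcal O(1))\otimes J$. The rational section $\lambda={\det}^*(\pi^+)/w^2$ satisfies $(u^+)^\#=\lambda\pi^+$. Since $\pi^+$ does not vanish identically on $D$, the section $\lambda$ is regular. We obtain a rational map
$$\Psi=[\lambda:u^+:\pi^+:w]:X\dashrightarrow Y .$$

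The leading terms of its coordinates at $x$ are $1$, $u$, $u^\#$ and $P(u)$, with $u\in W$. So these coordinates span a space of dimension at least $2n+2+j$. By Lemma 4.1, $\Psi$ is given by the complete linear system $|\mathcal O_X(1)|$. Hence it is an embedding, and its image spans a subspace $L\subset\mathbb V$ of codimension $j$.

The space $L$ surjects onto $J^*\oplus\mathbb C$, so $\mathbb P(L)$ is transverse to $Y$ at $\Psi(x)$. Thus the natural map $N_{X/Y}\to\mathcal O(1)^j$ is generically an isomorphism. Both bundles have determinant $\mathcal O(j)$, so it is an isomorphism everywhere. As $Y\cap\mathbb P(L)$ is connected, it equals $\Psi(X)$.

It remains to recover the Legendrian embedding, which is given by a surjection $L\to V$. Let $\eta_1$ be the pullback of $\omega$ to $L$, and let $\eta_2\neq0$ be the restriction of the symplectic form of $\mathbb V$. The cone over $\Psi(X)$ is isotropic for both forms. So each $\eta_i(x,\cdot)$ vanishes on $X$ to order at least $3$ at $x$.

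By Lemma 4.1, $\eta_2(x,\cdot)=\alpha(x)\,\eta_1(x,\cdot)$ for general $x$. Skew-symmetry gives $\alpha(x)=\alpha(y)$ for general $x,y$, so $\alpha$ is constant. Thus $L\cap L^\perp$ is the kernel of $L\to V$, which has dimension $j$. Hence $L$ is coisotropic and $V=L/L^\perp$. Finally, $j=r-e\le r-3$.

Conversely, a general $j$-fold reduction with $j\le r-3$ satisfies $2\iota\ge n+4$. Its variety of lines is a general section of $S$ of codimension $j$. The entry loci of $S$ are quadrics of dimension $r>j$, so the secant variety of this section is a hypersurface. By Lemma 2.4, $\mathrm{Loc}_2(x)$ is a divisor. ∎

*Proof of Theorem 1.1.* For $n\ge14$, each of the two inequalities implies $2\iota\ge n+4$. By Proposition 3.2 and Lemma 2.4, we have $j\le2$ and $\mathrm{Loc}_2(x)$ is a divisor. Now apply Theorem 1.2. ∎

**Corollary 5.1.** *A smooth non-linear Legendrian variety of dimension $n\ge14$ with $K_X=\mathcal O(-\iota)$ satisfies $\iota\le2n/3$. Equality holds only for $\mathbb S_6$ and $\mathbb F$. If $n>27$, then*
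$$\iota\le\min\Big\{\frac{2n}3-1,\ \frac{3n+8}5\Big\}.$$

*Proof.* This follows from Theorem 1.1, since a $j$-fold reduction has $2n-3\iota=j$ and $n\le27$. ∎

**Corollary 5.2.** *Under the hypotheses of either theorem, $h^0(X,\mathcal O(1))=4n+2-3\iota$. In particular, $X$ is linearly normal if and only if it is subadjoint.*

*Proof.* The proof of Theorem 1.2 gives $h^0=2n+2+j$. ∎

## 6. Table

The table lists the varieties of Theorem 1.2. The varieties $X$ and $\mathcal C$ are linear sections of codimension $j$ of $Y$ and $S$, respectively.

| $Y$ | $S$ | $j$ | $n$ | $\iota$ | $h^0(X,\mathcal O(1))$ |
|---|---|---|---|---|---|
| $\mathbb S_6$ | $\mathrm{Gr}(2,6)$ | $0,1$ | $15-j$ | $10-j$ | $32-j$ |
| $\mathbb F$ | $\mathbb{OP}^2$ | $0,\dots,5$ | $27-j$ | $18-j$ | $56-j$ |

## References

[Bu06] J. Buczyński, *Legendrian subvarieties of projective space*, Geom. Dedicata 118 (2006).

[Bu08] J. Buczyński, *Hyperplane sections of Legendrian subvarieties*, Math. Res. Lett. 15 (2008).

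[dJS] A. J. de Jong and J. Starr, *A note on Fano manifolds whose second Chern character is positive*, preprint (2006).

[HK] J.-M. Hwang and S. Kebekus, *Geometry of chains of minimal rational curves*, J. Reine Angew. Math. 584 (2005).

[Hw] J.-M. Hwang, *Geometry of minimal rational curves on Fano manifolds*, ICTP Lecture Notes 6 (2001).

[IR10] P. Ionescu and F. Russo, *Conic-connected manifolds*, J. Reine Angew. Math. 644 (2010).

[IR13] P. Ionescu and F. Russo, *Manifolds covered by lines and the Hartshorne conjecture for quadratic manifolds*, Amer. J. Math. 135 (2013).

[LM01] J. M. Landsberg and L. Manivel, *The projective geometry of Freudenthal's magic square*, J. Algebra 239 (2001).

[LM07] J. M. Landsberg and L. Manivel, *Legendrian varieties*, Asian J. Math. 11 (2007).

[Me] S. Merkulov, *Existence and geometry of Legendre moduli spaces*, Math. Z. 226 (1997).

[Mu] S. Mukai, *Biregular classification of Fano 3-folds and Fano manifolds of coindex 3*, Proc. Natl. Acad. Sci. USA 86 (1989).

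[Ru09] F. Russo, *Varieties with quadratic entry locus, I*, Math. Ann. 344 (2009).

[Ru16] F. Russo, *On the geometry of some special projective varieties*, Springer, 2016.

[Wi] J. A. Wiśniewski, *On a conjecture of Mukai*, Manuscripta Math. 68 (1990).

[Ye] Y.-G. Ye, *Legendrian varieties of codegree four, the curvature quartic and Freudenthal triple systems*, arXiv:2612.13558.

[Za] F. L. Zak, *Tangents and secants of algebraic varieties*, Transl. Math. Monogr. 127, AMS, 1993.
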